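\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\val}{val}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde O}

\title{Strongly Refuting Random $k$-XOR with a Diagonal Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raghavendra, Rao and Schramm proved that random $k$-XOR at clause density $\tO(n^{(k/2-1)(1-\delta)})$ is strongly refuted by a spectral algorithm in time $\exp(\tO(n^\delta))$, and by sum-of-squares in degree $O(n^\delta)$. Short proofs are known for even $k$. For odd $k$, the known proofs count closed walks, or delete parts of a matrix before applying a concentration inequality, or both.

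In this paper we give a two-page proof that does neither and makes no distinction between even and odd $k$. The certificate is the top eigenvalue of a Kikuchi matrix minus a diagonal matrix of trace zero. Its analysis consists of the Golden--Thompson inequality and one first-moment count. The result for arbitrary Boolean predicates follows.
\end{abstract}

\section{Introduction}

A random constraint satisfaction problem (CSP) with many more clauses than variables is far from satisfiable, by a union bound. Finding a certificate of this fact for a given instance is the problem of \emph{strong refutation}, whose presumed difficulty underlies a number of hardness results \cite{Fei02}. The central case is $k$-XOR, because the other Boolean predicates reduce to it \cite{AOW15}.

\begin{definition}[Random $k$-XOR]\label{def:model}
A random instance $\Phi$ of density $\alpha$ on variables $x\in\{\pm1\}^n$ is drawn as follows. Each tuple $(j_1,\dots,j_k)\in[n]^k$ independently, with probability $p=\alpha/n^{k-1}$, is made the \emph{scope} of a clause $x_{j_1}\cdots x_{j_k}=b$, where $b$ is an independent uniform sign. We write $m\approx\alpha n$ for the number of clauses, $\val_\Phi(x)$ for the fraction satisfied by $x$, and $\opt(\Phi)=\max_x\val_\Phi(x)$.
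\end{definition}

Polynomial-time refutation is known from density about $n^{k/2-1}$ upwards \cite{AOW15,BM16}. Raghavendra, Rao and Schramm showed that lower densities can be paid for with running time, and with degree in the sum-of-squares (SoS) hierarchy. Their trade-off matches the lower bounds of \cite{Gri01,Sch08} up to logarithmic factors.

\begin{theorem}[\cite{RRS17}]\label{thm:rrs}
Fix $k\ge3$, $\delta\in[0,1)$ and $\eps>0$. If $\Phi$ is a random $k$-XOR instance of density $\alpha\ge\tO(n^{(k/2-1)(1-\delta)})$, then with high probability the SoS hierarchy certifies $\opt(\Phi)\le\frac12+\eps$ in degree $O(n^\delta)$. The same bound is certified by an eigenvalue of a matrix of dimension $2^{\tO(n^\delta)}$.
\end{theorem}

We give a new proof, of the following explicit version.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $1\le\ell\le n/2$ be integers, and let $\eps,\eta\in(0,1)$. Given any $k$-XOR instance $\Phi$, Algorithm~\ref{alg:main} computes a number $\beta$ from the top eigenvalue of a matrix of dimension at most $n^{2k\ell}$, and there is a degree-$4k\ell$ SoS proof that $\opt(\Phi)\le\frac12+\beta$. If $\Phi$ is random of density
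\begin{equation}\label{eq:density}
\alpha\ \ge\ \frac{2^{k+7}k\ln n}{\eta\,\eps^4}\Big(\frac n\ell\Big)^{k/2-1},
\end{equation}
then $\beta\le\eps$ with probability at least $1-\eta-1/n$.
\end{theorem}

Taking $\ell=\lceil n^\delta\rceil$ and $\eta=1/\ln n$ gives Theorem~\ref{thm:rrs}, with a factor $O(\log^2n)$ inside the $\tO$ of the density.

\paragraph{Techniques.}
The objective is written as a quadratic form $z^\top Kz$, where $K$ is a large sparse random matrix and $z$ is a vector of monomials. The obstacle is that a few heavy rows make $\|K\|$ too large. Earlier proofs for odd $k$ remove or rescale the offending entries, and must then control both the modified matrix and the damage to the objective.

We leave $K$ intact. The standard proof of the matrix Khintchine inequality bounds a random sum in the semidefinite order by its quadratic variation, and only at the end takes an operator norm. We omit that last step. The quadratic variation is dominated by a diagonal matrix, and on $\pm1$ vectors a diagonal matrix contributes only its trace. Thus we need an \emph{average} over rows where a norm bound needs a \emph{maximum}, and linearity of expectation supplies it.

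\subsection{Related work}

The proof in \cite{RRS17} applies the trace power method to a symmetrized tensor power with some rows deleted; Ahn \cite{Ahn20} simplified the count. Wein, El Alaoui and Moore \cite{WEM19} introduced Kikuchi matrices and gave a short proof for even $k$. Guruswami, Kothari and Manohar \cite{GKM22} treated all $k$ with such matrices, using row pruning, row bucketing and polynomial concentration.

The closest work, and the simplest earlier proof for all $k$ that we know, is that of Hsieh, Kothari and Mohanty \cite{HKM23}. They bound a Kikuchi matrix by a diagonal matrix and pay its trace, and we take this form of certificate from them. They prove the bound by counting weighted closed walks. For odd $k$ they use a second construction, together with an edge-deletion process whose losses have to be estimated. Both \cite{GKM22} and \cite{HKM23} allow worst-case scopes, which we do not, but the walk count and the deletions are not there only for that purpose: random instances have heavy rows too.

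More recently, Chan, d'Orsi and Xu \cite{CDX26} extended the trade-off to CSPs without literals, and Schmidhuber and Hastings \cite{SH26} removed all logarithmic factors by a sharp count of closed walks. Both treat the two parities separately, and both obtain better densities than \eqref{eq:density}. Our aim is only simplicity.

Several other ingredients are borrowed. Pairing clauses that share a variable is the Cauchy--Schwarz trick of \cite{CGL07,AOW15,BM16}. Kikuchi matrices that record the position of each variable in its clause appear in \cite{CDX26}, and Kikuchi graphs between sets of unequal sizes appear in \cite{JM24}. Lemma~\ref{lem:gt} is known: its proof is Oliveira's \cite{Oli10}, building on \cite{AW02}, and martingale forms appear in \cite{Tro11,HRMS20}. What we believe to be new is its use in place of pruning and walk counting, and the single matrix for both parities.

\subsection{Organization}

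Section~\ref{sec:ideas} proves the matrix inequality and illustrates it on $2$-XOR. Section~\ref{sec:xor} proves Theorem~\ref{thm:main}. Section~\ref{sec:csp} treats other predicates, and Section~\ref{sec:sos} passes from SoS proofs to the semidefinite relaxation. Appendix~\ref{app:prob}, which is not needed for Theorem~\ref{thm:rrs}, makes the failure probability polynomially small.

\subsection{Preliminaries}

High probability means $1-o(1)$. For a tuple $w$ over $[n]$ let $x_w=\prod_rx_{w_r}$. We write $F\equiv G$ if two polynomials agree modulo the relations $x_j^2=1$. A \emph{degree-$d$ SoS proof} that $\opt(\Phi)\le c$ is an identity $c-\val_\Phi\equiv\sum_ah_a^2$ with every $\deg h_a\le d/2$. The all-ones vector is $\one$.

The clauses are numbered $1,\dots,m$ without reference to their signs. We use three properties of the random model.
\begin{itemize}
\item[(R1)] Given the scopes, the signs are independent and uniform.
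\item[(R2)] For any fixed list of $r$ scopes, the expected number of $r$-tuples of distinct clauses having those scopes is at most $p^r$, where $p=\alpha/n^{k-1}$.
\item[(R3)] $m\ge\alpha n/2$, except with probability $4/(\alpha n)$ (by Chebyshev's inequality).
\end{itemize}
They also hold if exactly $\alpha n$ scopes are drawn independently and uniformly, so the results cover that model too.

The one nonelementary fact we quote is the Golden--Thompson inequality \cite{Gol65,Tho65}: $\Tr e^{A+B}\le\Tr(e^Ae^B)$ for all real symmetric matrices $A,B$ of the same size.

\section{Main Ideas: Proof for Random $2$-XOR}\label{sec:ideas}

\begin{lemma}\label{lem:gt}
Let $b_1,\dots,b_m$ be independent uniform signs, and let $Y_1,\dots,Y_m$ be real symmetric $N\times N$ matrices such that $Y_t$ is a function of $b_1,\dots,b_{t-1}$. For any fixed $\theta>0$, with probability at least $1-1/N$,
\[
\sum_tb_tY_t\ \preceq\ \frac\theta2\sum_tY_t^2+\frac{2\ln N}{\theta}\,I .
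\]
\end{lemma}

\begin{proof}
By scaling we may take $\theta=1$. Let $X_t=\sum_{s\le t}(b_sY_s-Y_s^2/2)$. Fixing $b_1,\dots,b_{t-1}$ fixes $X_{t-1}$ and $Y_t$, so by Golden--Thompson,
\[
\E_{b_t}\Tr e^{X_t}\ \le\ \Tr\Big(e^{X_{t-1}}\cosh(Y_t)\,e^{-Y_t^2/2}\Big)\ \le\ \Tr e^{X_{t-1}}.
\]
The second step uses $e^{X_{t-1}}\succeq0$ and $\cosh y\le e^{y^2/2}$. Hence $\E e^{\lambda_{\max}(X_m)}\le\E\Tr e^{X_m}\le\Tr e^{0}=N$. By Markov's inequality, $\lambda_{\max}(X_m)\le2\ln N$ with probability at least $1-1/N$.
\end{proof}

To see the lemma at work, take a $2$-XOR instance with random signs on any loopless graph, and let $Y_t$ be the adjacency matrix of the $t$th edge. Then $\sum_tY_t^2$ is the diagonal matrix $D$ of degrees. Its norm is the maximum degree, which may be huge, but $x^\top Dx=2m$ for every $x\in\{\pm1\}^n$. So the lemma certifies
\[
4m\big(\val_\Phi(x)-\tfrac12\big)=x^\top\Big(\sum_tb_tY_t\Big)x\ \le\ \theta m+\frac{2n\ln n}\theta ,
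\]
and the best $\theta$ gives a strong refutation once $m\gg n\ln n$. High-degree vertices needed no attention.

For general $k$, Cauchy--Schwarz leads to a sum over pairs of clauses, whose signs $b_sb_t$ are dependent. We assign each pair to its later clause. The coefficient of $b_t$ then involves only earlier signs, which is exactly what Lemma~\ref{lem:gt} allows.

\section{Refuting Random $k$-XOR Instances}\label{sec:xor}

Write the $t$th clause as $x_{i_t}x_{J_t}=b_t$, with $i_t\in[n]$ and $J_t\in[n]^{k-1}$. Write $s\prec t$ if $s<t$ and $i_s=i_t$. Define
\[
f_i=\sum_{t:\,i_t=i}b_tx_{J_t},\qquad f=\sum_ix_if_i,\qquad g=\sum_{s\prec t}b_sb_t\,x_{J_t}x_{J_s}.
\]
Then
\begin{equation}\label{eq:fg}
\val_\Phi=\frac12+\frac f{2m},\qquad\qquad\sum_if_i^2\equiv m+2g .
\end{equation}
The monomials of $g$ are indexed by the concatenated words $J_tJ_s\in[n]^{2k-2}$. We represent each word by a matching.

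\begin{definition}[Kikuchi matchings]
Let $\Omega$ be the set of sequences $S=(S_1,\dots,S_{2k-2})$ of subsets of $[n]$ whose sizes alternate between $\ell$ and $\ell-1$, starting with either. Let $N=|\Omega|$, so that $2n\le N\le n^{2k\ell}$.

A word $w\in[n]^{2k-2}$ \emph{fits} $S$ if $w_r\in S_r$ whenever $|S_r|=\ell$, and $w_r\notin S_r$ whenever $|S_r|=\ell-1$. In that case $S\oplus w=(S_r\triangle\{w_r\})_r$ is another element of $\Omega$ that $w$ fits. Let $A_w$ be the adjacency matrix of this matching: $A_w(S,S\oplus w)=1$ if $w$ fits $S$, and all other entries are $0$.
\end{definition}

Let $z$ be the vector of monomials $z_S=\prod_r\prod_{j\in S_r}x_j$, and put
\[
q=\Big(\frac\ell n\Big)^{k-1}\Big(1-\frac{\ell-1}n\Big)^{k-1},\qquad\rho=\Big(\frac\ell n\Big)^{k/2-1}.
\]
Since $\ell\le n/2$, we have $qn\ge2^{1-k}\ell\rho^2$.

\begin{lemma}\label{lem:fit}
\emph{(a)} For every word $w$, we have $z^\top A_wz\equiv qN\,x_w$.

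\emph{(b)} The words that fit a given $S$ form a product $U_S\times V_S$ of two subsets of $[n]^{k-1}$, with $|U_S||V_S|=q\,n^{2k-2}$ and $|V_S|\le\rho\,n^{k-1}$.
\end{lemma}

\begin{proof}
Fitting is a separate condition on each coordinate. With either $w_r$ or $S_r$ chosen uniformly, it holds with probability $\ell/n$ in the $k-1$ coordinates of size $\ell$, and with probability $1-(\ell-1)/n$ in the other $k-1$. So each word fits $qN$ sequences, and each sequence is fitted by $qn^{2k-2}$ words. Part (a) follows because $z_Sz_{S\oplus w}\equiv x_w$. The bound on $|V_S|$ holds because at least $k/2-1$ of the last $k-1$ sets have size $\ell$.
\end{proof}

\begin{algorithm}[$k$-XOR certificate at level $\ell$]\label{alg:main}\ \\
\textbf{Input:} A $k$-XOR instance with $m\ge1$ clauses.
\begin{enumerate}
\item For each clause $t$, form $Y_t=\sum_{s\prec t}b_sA_{J_tJ_s}$ and its unsigned version $\bar Y_t=\sum_{s\prec t}A_{J_tJ_s}$.
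\item Let $\Delta$ be the diagonal matrix of row sums of $\sum_t\bar Y_t^2$, and let $v=\Tr(\Delta)/N$.
\item With $\theta=2\sqrt{(\ln N)/v}$, compute the top eigenvalue $\lambda$ of
\[
M=\sum_tb_tY_t-\frac\theta2(\Delta-vI).
\]
(If $v=0$, there are no pairs $s\prec t$, and we set $M=0$.) As $\Tr M=0$, we have $\lambda\ge0$.
\end{enumerate}
\textbf{Output:} $\beta=\frac1{2m}\sqrt{n(m+2\lambda/q)}$.
\end{algorithm}

The matrix $M$ can be built in time polynomial in $N$ and $m$. Its top eigenvalue is bounded as follows.

\begin{theorem}\label{thm:eig}
Let $\Phi$ be random of density $\alpha$, and suppose $\mu:=\rho\alpha\ge1$. With probability at least $1-\eta-1/N$,
\[
\frac\lambda{qn\alpha^2}\ \le\ 2\sqrt{\frac{2^{k+1}k\ln n}{\eta\mu}} .
\]
\end{theorem}

We prove this in Section~\ref{sec:eig}, after showing how it yields a refutation.

\subsection{Validity of the certificate}

\begin{proposition}\label{prop:valid}
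For every instance $\Phi$, there is a degree-$4k\ell$ SoS proof that $\opt(\Phi)\le\frac12+\beta$.
\end{proposition}

\begin{proof}
Since $z_S^2\equiv1$, we have $z^\top z\equiv N$ and $z^\top(\Delta-vI)z\equiv0$. So $z^\top Mz\equiv qNg$ by Lemma~\ref{lem:fit}(a). Let $\tau=2m\beta/n>0$, so that $\tau^2n=m+2\lambda/q$. By \eqref{eq:fg},
\begin{align*}
\sum_i(f_i-\tau x_i)^2+\frac2{qN}\,z^\top(\lambda I-M)z
&\equiv\big(m+2g-2\tau f+\tau^2n\big)+\big(2\lambda/q-2g\big)\\
&=2\tau(\tau n-f)\ =\ 4\tau m\big(\tfrac12+\beta-\val_\Phi\big).
\end{align*}
As $\lambda I-M\succeq0$, the left side is a sum of squares of polynomials of degree at most $2k\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to bound $\beta$. Condition \eqref{eq:density} says that $\mu\ge2^{k+7}k\ln n/(\eta\eps^4)$; in particular $\alpha\ge\mu\ge8/\eps^2$. So with probability at least $1-\eta-1/n$, both $m\ge\alpha n/2$ and the bound of Theorem~\ref{thm:eig} hold. In that case
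\begin{equation}\label{eq:beta}
\beta^2=\frac n{4m}+\frac{n\lambda}{2qm^2}\ \le\ \frac1{2\alpha}+\frac{2\lambda}{qn\alpha^2},
\end{equation}
and each of the last two terms is at most $\eps^2/2$.
\end{proof}

\subsection{Bounding the top eigenvalue}\label{sec:eig}

The signs and the scopes are handled by one lemma each.

\begin{lemma}\label{lem:signs}
For any fixed scopes, $\lambda\le2\sqrt{v\ln N}$ with probability at least $1-1/N$ over the signs.
\end{lemma}

\begin{proof}
We may assume $v>0$. The entries of $\sum_tY_t^2$ are bounded in absolute value by those of $\sum_t\bar Y_t^2$. Hence $\Delta-\sum_tY_t^2$ is symmetric and diagonally dominant, and $\sum_tY_t^2\preceq\Delta$. The number $\theta$ depends only on the scopes, and $Y_t$ involves only the signs before $b_t$. So Lemma~\ref{lem:gt} gives, with probability at least $1-1/N$,
\[
M\ \preceq\ \Big(\frac{\theta v}2+\frac{2\ln N}\theta\Big)I\ =\ 2\sqrt{v\ln N}\;I.\qedhere
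\]
\end{proof}

\begin{lemma}\label{lem:scopes}
For random scopes, $\E v\le qn\alpha^2(1+\mu)$.
\end{lemma}

\begin{proof}
We have $\Tr\Delta=\sum_t\|\bar Y_t\one\|^2$, and $(\bar Y_t\one)_S$ is the number of $s\prec t$ such that $J_tJ_s$ fits $S$. Thus $v$ is the average over $S\in\Omega$ of
\begin{equation}\label{eq:triples}
\#\{(t,s,s'):\ s,s'\prec t,\ \ J_t\in U_S,\ \ J_s,J_{s'}\in V_S\}.
\end{equation}
Fix $S$. A triple with $s=s'$ consists of two distinct clauses, whose scopes can be chosen in $n|U_S||V_S|$ ways. A triple with $s\ne s'$ consists of three, whose scopes can be chosen in $n|U_S||V_S|^2$ ways. By (R2) and Lemma~\ref{lem:fit}(b), the expectation of \eqref{eq:triples} is at most
\[
p^2n|U_S||V_S|\,\big(1+p|V_S|\big)\ \le\ qn\alpha^2(1+\rho\alpha).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
By Lemma~\ref{lem:scopes} and Markov's inequality, $v\le2\mu\,qn\alpha^2/\eta$ with probability at least $1-\eta$. With Lemma~\ref{lem:signs}, this gives
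\[
\frac\lambda{qn\alpha^2}\ \le\ 2\sqrt{\frac{2\mu\ln N}{\eta\,qn\alpha^2}}
\]
with probability at least $1-\eta-1/N$. Now substitute $\ln N\le2k\ell\ln n$ and $qn\alpha^2\ge2^{1-k}\ell\mu^2$.
\end{proof}

\section{Strong Refutation for All CSPs}\label{sec:csp}

Fix a predicate $P:\{\pm1\}^k\to\{0,1\}$. In a random instance, the scopes are drawn as in Definition~\ref{def:model}, and each clause applies $P$ to its variables after independent uniform negations. The Fourier reduction of \cite{AOW15} recovers the corresponding theorem of \cite{RRS17}.

\begin{theorem}\label{thm:csp}
Fix $k\ge2$, $\delta\in[0,1]$ and $\eps\in(0,1)$. There is a constant $C$ such that at density $\alpha\ge Cn^{(k/2-1)(1-\delta)}\ln^2n$, with high probability, $\opt(\Phi)\le\E[P]+\eps$ is certified by a spectral algorithm in time $\exp(\tO(n^\delta))$ and by an SoS proof of degree $O(n^\delta)$.
\end{theorem}

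\begin{proof}
Take $\ell=\min\{\lceil n^\delta\rceil,\lfloor n/2\rfloor\}$ and $\eta=1/\ln n$. Expanding $P$ in characters gives
\[
\val_\Phi=\E[P]+\sum_{\emptyset\ne T\subseteq[k]}|\hat P(T)|\,\frac{F_T}m .
\]
Here $F_T$ is the polynomial $f$ of the $|T|$-XOR instance that keeps only the positions in $T$ of each clause. The sign of a clause is the product of its negations in $T$, flipped if $\hat P(T)<0$. As $|\hat P(T)|\le1$, it suffices to certify $F_T/m\le\eps/2^k$ for each $T$.

Each shortened scope has $n^{k-|T|}$ preimages, so this instance satisfies (R1)--(R3) with arity $|T|$ and the same $\alpha$. For $|T|\ge2$, apply Theorem~\ref{thm:main} with $\eps/2^{k+1}$ in place of $\eps$.

For $|T|=1$, write $F_T=\sum_jc_jx_j$. The identity $2|c_j|(|c_j|-c_jx_j)\equiv(|c_j|-c_jx_j)^2$ certifies $F_T\le\sum_j|c_j|$. Given the scopes, $\E\sum_jc_j^2=m$, so $\E\sum_j|c_j|\le\sqrt{nm}$. By (R3) and Markov's inequality, $\sum_j|c_j|=o(m)$ with high probability.
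\end{proof}

\section{Sum-of-Squares Algorithms}\label{sec:sos}

The degree-$d$ SoS relaxation maximizes $\widetilde{\E}[\val_\Phi]$ over linear functionals $\widetilde{\E}$ on polynomials of degree at most $d$ that respect $\equiv$, are nonnegative on squares, and have $\widetilde{\E}[1]=1$. Applying such a functional with $d=4k\ell$ to the identity in Proposition~\ref{prop:valid} gives $\widetilde{\E}[\val_\Phi]\le\frac12+\beta$. So the relaxation is at least as strong as Algorithm~\ref{alg:main} on every instance, which is the statement about the hierarchy in Theorem~\ref{thm:rrs}. The same reasoning applies to Theorem~\ref{thm:csp}.

\appendix
\section{Polynomially small failure probability}\label{app:prob}

Replacing Lemma~\ref{lem:scopes} by a Chernoff bound removes the factor $1/\eta$, with no change to the algorithm.

\begin{proposition}
For all $k\ge2$ and $c\ge1$ there is a constant $C$ such that, if $\Phi$ is drawn as in Definition~\ref{def:model} and $\mu\ge C\eps^{-4}\ln n$, then $\beta\le\eps$ with probability $1-O(n^{-c})$.
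\end{proposition}

\begin{proof}
Implied constants depend on $k$ and $c$. If we prescribe the first entry of a scope and $a$ further entries, the number of matching clauses is binomial with mean $\alpha n^{-a}$. There are at most $(n+1)^k$ such prescriptions. By Chernoff and union bounds, with probability $1-O(n^{-c})$ each of these numbers is $O(\alpha n^{-a}+\ln n)$, and $m\ge\alpha n/2$. Fix scopes with these properties. Taking $a=0$ shows that there are $O(n\alpha^2)$ pairs $s\prec t$.

Fix such a pair and choose $S\in\Omega$ uniformly. The word $J_tJ_s$ fits $S$ with probability $q$. Condition on this event and on the sizes of the sets in $S$, and let $H$ be the set of positions among the last $k-1$ that have size $\ell$. If $J_{s'}$ agrees with $J_s$ in exactly $a$ positions of $H$, then $J_{s'}\in V_S$ with conditional probability at most $(\ell/n)^{|H|-a}$. So the conditional expectation of the number of $s'\prec t$ with $J_{s'}\in V_S$ is at most
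\[
\sum_{a=0}^{|H|}\binom{|H|}a\Big(\frac\ell n\Big)^{|H|-a}O(\alpha n^{-a}+\ln n)=O(\rho\alpha+\ln n)=O(\mu).
\]
By \eqref{eq:triples}, $v=O(\mu\,qn\alpha^2)$.

Applying Markov's inequality in Lemma~\ref{lem:gt} at $N^{c+1}$ in place of $N^2$ turns Lemma~\ref{lem:signs} into $\lambda\le(c+3)\sqrt{v\ln N}/2$, except with probability $N^{-c}$. As in the proof of Theorem~\ref{thm:eig}, this gives $\lambda/(qn\alpha^2)=O(\sqrt{(\ln n)/\mu})$. Then \eqref{eq:beta} gives $\beta\le\eps$ if $C$ is large enough.
\end{proof}

\end{document}
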